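# The lifetime of the mean-field description of the Superstar

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that grey LLM geometries are the mean field of their microstates for a propagating field, the dilaton, and we find for how long this holds in the Superstar of charge $Q$. For a smooth microstate of grain $\epsilon$, the overlap between the two evolutions tends to an explicit function of $t/t_\epsilon$, where $t_\epsilon=\frac{\sqrt Q}{1+Q}\log\frac1\epsilon$. This function is the same for all such microstates, with or without symmetry, including the typical members of the Superstar ensemble. Two-point functions agree up to $2t_\epsilon$, and an explicit echo shows that this time is optimal.

## 1. Introduction

In the AdS/CFT correspondence [1], a classical spacetime is expected to summarize many quantum states, as a fluid summarizes the positions of its molecules. Such a summary should do more than reproduce averages at one instant. It should predict how a disturbance propagates, and one should know when the prediction expires.

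The 1/2 BPS sector of $AdS_5\times S^5$ is a good place to ask this question. Its states are those of $N$ free fermions [2], and a density in their phase space fixes an LLM solution [3]. Black and white densities give smooth geometries, while grey ones are singular. The uniform grey disc is the Superstar (SS) [4]. Silva [5] obtained this disc as the classical limit of a Wigner density, and proposed to read General Relativity as the mean-field theory of the fermions. That argument concerns the static one-particle density, and it leaves the stretched horizon undefined.

*Here we prove the mean-field property for the dynamics of the dilaton, and we determine when it is lost.* There are three results.

1. Whenever droplets converge weakly, the dilaton evolutions converge, even if the limit is singular (Theorem 1).
2. For any smooth microstate of the SS with grain $\epsilon$, a wave of frequency $\omega$ follows the SS wave until the time $t_\epsilon/v(\omega)$, with $v$ an explicit velocity. Afterwards the two waves are orthogonal (Theorem 2). This gives a dynamical definition of the stretched horizon.
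3. Two-point functions agree until $2t_\epsilon$. A striped microstate returns an echo of finite power arbitrarily soon after that, on the scale $t_\epsilon$ (Theorem 3).

Much is known about the static problem. The ensemble behind the SS was identified in [6], and stretched horizons were estimated from entropy and fluctuations in [7–10]. The coarse-grained metric, phase space and algebra of BPS operators were studied in [11–13]. The closest works on non-BPS probes are [14], on null geodesics and their averages, and [15], which compares waves numerically on particular smooth and grey backgrounds.

The idea that a capped throat imitates an infinite one until the wave returns is due to Lunin and Mathur [16]. It was developed for the D1-D5 system at the orbifold point [17] and in separable geometries [18]. Logarithmic delays are also familiar from horizonless compact objects [19]. To our knowledge, neither the convergence nor its lifetime has been established for general LLM microstates, where the wave equation does not separate.

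## 2. Waves, Droplets and Classical limit

Smooth and grey geometries are very different near the droplet plane. We can compare them because the gradient energy of the dilaton is the same in all of them.

**ONE DROPLET CASE**

A droplet is a measurable function $u_0:\mathbb R^2\to[0,1]$ with $0<\int u_0<\infty$. With $z^\perp=(z_2,-z_1)$, it defines for $y>0$

$$u=\frac{y^2}{\pi}\int\frac{u_0(x')\,d^2x'}{(|x-x'|^2+y^2)^2},\qquad V=\frac1\pi\int\frac{(x-x')^\perp u_0(x')\,d^2x'}{(|x-x'|^2+y^2)^2}.\tag{2.1}$$

With $h^4=u(1-u)/y^2$, the metric is [3]

$$ds^2=-h^{-2}(dt+V_idx^i)^2+h^2(dy^2+dx^2)+y\sqrt{\tfrac{1-u}{u}}\,d\Omega_3^2+y\sqrt{\tfrac{u}{1-u}}\,d\tilde\Omega_3^2.\tag{2.2}$$

Only the metric and the five-form are excited, so the linearized dilaton obeys the massless wave equation. We fix harmonics of degrees $\ell,\tilde\ell$ on the two spheres, and constants may depend on them. Since $\sqrt{-g}\propto h^2y^3$ and $\partial_iV_i=0$, the equation is

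$$M\ddot\psi+2V_i\partial_i\dot\psi-\Delta\psi+\frac{W}{y^2}\psi=0,\tag{2.3}$$

where

$$\Delta=\partial_1^2+\partial_2^2+y^{-3}\partial_yy^3\partial_y,\qquad M=h^4-|V|^2,\qquad W=\ell(\ell+2)u+\tilde\ell(\tilde\ell+2)(1-u).$$

We first need the slices of constant $t$ to be spacelike. This is an instance of the link between the Pauli bound and causality [20].

**Lemma 1.** *$M>0$ for $y>0$.*

*Proof.* Put $x'=x+yz$ and $d\varpi=d^2z/\pi(1+|z|^2)^2$. Then $u=\int u_0\,d\varpi$ and $y|V|=\int s\,u_0\,d\varpi$, where $s$ is the component of $z$ along a suitable direction. The marginal density of $s$ is $\frac12(1+s^2)^{-3/2}$.

Choose $s_0$ so that the half plane $s>s_0$ has measure $u$, that is, $1-2u=s_0/\sqrt{1+s_0^2}$. With $\Theta$ the step function, $(\Theta(s-s_0)-u_0)(s-s_0)$ is non-negative and has positive integral. Hence

$$y|V|<\int_{s>s_0}s\,d\varpi=\frac1{2\sqrt{1+s_0^2}}=\sqrt{u(1-u)}.\qquad\square$$

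Let $d\mu=y^3d^2x\,dy$. Let $\mathcal H$ be the completion of the smooth pairs $\Psi=(\psi,\chi)$ with compact support in $y>0$, in the norm

$$\|\Psi\|^2=\int(|\nabla\psi|^2+|\chi|^2)\,d\mu .$$

This space does not depend on the droplet. The measure is that of $\mathbb R^2\times\mathbb R^4$, where $y=0$ has codimension four, so no condition is imposed at $y=0$. In particular the regular normalizable waves on a smooth geometry are included. We will use the Hardy inequality and the density $e$,

$$\int\frac{|\psi|^2}{y^2}d\mu\le\int|\partial_y\psi|^2d\mu,\qquad e(\Psi)=|\nabla\psi|^2+|\chi|^2+\frac{|\psi|^2}{y^2}.\tag{2.4}$$

Put $a=y(V_1,V_2,\sqrt M)$ and $D\Psi=(i\partial_1\psi,i\partial_2\psi,\chi)$. Note that $|a|^2=u(1-u)$. The droplet defines two bounded self-adjoint operators,

$$\langle\Psi',A\Psi\rangle=\langle\Psi',\Psi\rangle+\int\frac{W}{y^2}\bar\psi'\psi\,d\mu,\qquad
\langle\Psi',K\Psi\rangle=\int\Big(\bar\psi'\,a\cdot D\Psi+\overline{a\cdot D\Psi'}\,\psi\Big)\frac{d\mu}{y}.\tag{2.5}$$

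By (2.4), $1\le A\le C$ and

$$\|K\Psi\|^2\le2\int u(1-u)\,e(\Psi)\,d\mu.\tag{2.6}$$

The equation $A\Psi=iK\dot\Psi$ says that $\chi=i\sqrt M\dot\psi$ and that $\psi$ solves (2.3).

By Lemma 1, $K$ is injective. Therefore $H=(A^{-1}K)^{-1}$ is self-adjoint for the energy product $(\Psi',\Psi)=\langle\Psi',A\Psi\rangle$. The evolution is $U(t)=e^{-itH}$, and $H$ measures energy minus R-charge.

**Lemma 2.** *For every droplet, $|H|\ge n\equiv\ell+\tilde\ell+2$.*

*Proof.* By Cauchy–Schwarz, $n^2u(1-u)\le u(\ell+1)^2+(1-u)(\tilde\ell+1)^2=1+W$. Using (2.4),

$$|\langle\Psi,K\Psi\rangle|\le\frac1n\int\Big(n^2u(1-u)\frac{|\psi|^2}{y^2}+|D\Psi|^2\Big)d\mu\le\frac1n(\Psi,\Psi).\qquad\square$$

**MANY DROPLETS CASE**

To compare droplets, we treat a solution for one as an approximate solution for another.

**Lemma 3.** *Let $\Phi(t)$ be a $C^2$ curve in $\mathcal H$, with residual $\mathcal E=A\Phi-iK\dot\Phi$. Then for $t\ge0$, and likewise for $t\le 0$,*

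$$\|\Phi(t)-U(t)\Phi(0)\|\le2\|\mathcal E(0)\|+2\int_0^t\|\dot{\mathcal E}(s)\|\,ds.$$

*Proof.* The vector $\Xi=\Phi-A^{-1}\mathcal E=iH^{-1}\dot\Phi$ lies in the domain of $H$, and $\frac{d}{dt}U(-t)\Xi=-U(-t)A^{-1}\dot{\mathcal E}$. Integrate in the energy norm, in which $A^{-1}\mathcal E$ has norm at most $\|\mathcal E\|$. Then use $\|\mathcal E(t)\|\le\|\mathcal E(0)\|+\int\|\dot{\mathcal E}\|$. $\square$

Let a star mark the objects of a second droplet, and define

$$\delta=|u-u_*|+y|V-V_*|\le2,\qquad\mathcal D(\Psi)^2=\int\delta\,e(\Psi)\,d\mu.$$

Since $|\sqrt M-\sqrt{M_*}|^2\le|M-M_*|\le\delta/y^2$, we have $|a-a_*|^2\le2\delta$. The argument that gave (2.6) now gives

$$\|(K-K_*)\Psi\|+\|(A-A_*)\Psi\|\le C\,\mathcal D(\Psi).\tag{2.7}$$

The curve $\Phi=U(t)\Psi$ has residual $(A_*-A)\Phi-(K_*-K)H\Phi$ for the starred droplet. For $\Psi$ in the domain of $H^2$, Lemma 3 yields

$$\sup_{|t|\le T}\|U_*(t)\Psi-U(t)\Psi\|\le C\sum_{j=0}^2\Big[\mathcal D(H^j\Psi)+\int_{-T}^{T}\mathcal D\big(U(s)H^j\Psi\big)\,ds\Big].\tag{2.8}$$

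The right side involves the evolution of only one of the two droplets.

**Theorem 1.** *Suppose that droplets $u_{0,j}$ converge weakly to a droplet $u_0$, that is, $\int fu_{0,j}\to\int fu_0$ for every integrable $f$. Then $U_j(t)\Psi\to U(t)\Psi$ for all $\Psi\in\mathcal H$, uniformly on bounded time intervals. Every point of the spectrum of $H$ is a limit of points of the spectra of the $H_j$.*

*Proof.* The kernels in (2.1) are integrable, so $\delta\to0$ at each point. By dominated convergence the right side of (2.8) tends to zero. The $U_j(t)$ are uniformly bounded, so the convergence extends to all $\Psi$.

By (2.7), also $A_j\Psi\to A\Psi$. Hence the Fourier transforms $(\Psi,U_j(t)\Psi)_j$ of the spectral measures converge. The measures then converge weakly, which gives the last claim. $\square$

This applies to the classical limit of [5]. An $N$-fermion state has one-particle density matrix $0\le\hat\rho\le1$. Its expectation in coherent states is therefore a droplet. This droplet is the Wigner density, times $2\pi\hbar$, averaged over a distance $\sqrt\hbar$, and it has the same classical limit.

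In summary, the coarse graining that defines the classical droplet also defines the classical propagation of the dilaton, for any fixed time.

## 3. Statistical analysis and the lifetime of GR

We now let the time grow as the microstate becomes finer. By (2.8), what we need to know is where the SS wave is.

**SUPERSTAR AS AN INFINITE THROAT**

Equation (2.3) is invariant under rescalings of $(x,y)$, so we give the SS unit radius. Its droplet equals $w=1/(1+Q)$ for $r=|x|<1$ and vanishes outside. Put

$$\gamma=\sqrt{w(1-w)}=\frac{\sqrt Q}{1+Q},\qquad y=\rho\cos\theta,\qquad r=\sqrt f\sin\theta,$$

with $f=1+\rho^2$ and $\Sigma=\rho^2+\cos^2\theta$. The singularity is at $\rho=0$.

The fields (2.1) are $w$ times those of global AdS, namely $u=w\cos^2\theta/\Sigma$ and $V_idx^i=-w\sin^2\theta\,d\phi/\Sigma$. From $dr^2+dy^2=\Sigma(d\rho^2/f+d\theta^2)$ one finds

$$\Sigma M=\frac{\gamma^2}{\rho^2}+\frac{w^2}{f},\qquad\Sigma V_i\partial_i=-\frac wf\partial_\phi,\qquad\Sigma\Big(\Delta-\frac W{y^2}\Big)=\frac1{\rho^3}\partial_\rho\rho^3f\partial_\rho+\Delta_{S^5}-\frac{\partial_\phi^2}{f}-\frac{W_0}{\rho^2}.$$

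Here $W_0$ is $W$ evaluated at $u=w$, and $\Delta_{S^5}$ includes the term $-\tilde\ell(\tilde\ell+2)/\cos^2\theta$.

Take $\psi=e^{-i\omega t}\mathcal Y(\theta,\phi)F(\rho)$, with $\mathcal Y\propto e^{im\phi}$ coming from an $S^5$ harmonic of degree $k$. Then

$$\frac1{\rho^3}(\rho^3fF')'+\Big[\frac{1-\nu^2}{\rho^2}+\frac{\Omega^2}{f}-k(k+4)\Big]F=0,\tag{3.1}$$

$$\Omega=w\omega+m,\qquad\nu^2=\gamma^2(\omega_c^2-\omega^2),\qquad\omega_c^2=\frac{(\ell+1)^2}{1-w}+\frac{(\tilde\ell+1)^2}{w}.$$

This is the radial equation of $AdS_5$ with a frequency-dependent angular momentum. Its normalizable solution is

$$F_\omega=\rho^{\nu-1}f^{-(k+3+\nu)/2}\,{}_2F_1\Big(\tfrac{k+3+\nu+\Omega}2,\tfrac{k+3+\nu-\Omega}2;k+3;\tfrac1f\Big).$$

It decays as $\rho^{-k-4}$. For non-integer $\nu$, its behaviour near $\rho=0$ is

$$F_\omega\simeq c(-\nu)\rho^{\nu-1}+c(\nu)\rho^{-\nu-1},\qquad c(\nu)=\frac{\Gamma(k+3)\Gamma(\nu)}{\Gamma(\frac{k+3+\nu+\Omega}2)\Gamma(\frac{k+3+\nu-\Omega}2)},\tag{3.2}$$

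where each term is multiplied by a convergent series $1+O(\rho^2)$. For real $|\omega|>\omega_c$ we write $\nu=-i\kappa$ and $c=c(i\kappa)$, with

$$\kappa=\gamma\,\omega\,v(\omega),\qquad v(\omega)=\sqrt{1-\omega_c^2/\omega^2},\qquad\frac{d\kappa}{d\omega}=\frac\gamma v.$$

We call *packets* the solutions

$$\psi=\mathcal Y\int g(\omega)F_\omega(\rho)e^{-i\omega t}d\omega,\tag{3.3}$$

where $g$ is smooth with compact support in $|\omega|>\omega_c$. We write $v_-$ and $v_+$ for the extreme values of $v$ on that support. The bound states are the zeros of $c(\nu)$ with $\nu>0$, and we count them as packets with $v_\pm=0$.

Packets span a dense subspace of $\mathcal H$. To see this, fix $(k,m)$. The resolvent is given by the Green function built from $F_\omega$ and the solution $\rho^{\nu-1}(1+\dots)$ with $\mathrm{Re}\,\nu>0$. Their Wronskian is proportional to $\nu c(\nu)$.

For $|\omega|>\omega_c$ both boundary values of the Wronskian are smooth and non-zero. The jump of the resolvent on compactly supported data is a normalizable solution of (3.1), hence a smooth multiple of $F_\omega$. By Stone's formula [21], the spectrum there is absolutely continuous and is spanned by (3.3). For $|\omega|<\omega_c$ the only singularities are the bound-state poles. At $|\omega|=\omega_c$ no solution has finite energy.

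For $w=(\tilde\ell+1)/(\ell+\tilde\ell+2)$ the continuum begins at $\omega_c=\ell+\tilde\ell+2$. By Theorem 1, Lemma 2 is therefore sharp even among smooth geometries.

Let $\xi=\max(0,\log\frac1\rho)$ be the depth in the throat.

**Lemma 4.** *For a packet $\Psi$ there is a bounded function $\beta(t,\rho)$ such that*

$$e(U(t)\Psi)\,d\mu\le\beta^2\,\frac{y\,d^2x\,dy}{\rho^2(1+\rho)^6}.\tag{3.4}$$

*For any $\eta>0$ and any $n$, $\beta=O((1+\xi+|t|)^{-n})$ outside the cone $(v_--\eta)|t|\le\gamma\xi\le(v_++\eta)|t|$.*

*Proof.* By (3.2), the quantities $\psi$, $\dot\psi$, $\rho\partial_\rho\psi$ and the angular gradient of $\psi$ are bounded by $\beta\rho^{-1}(1+\rho)^{-3}$, with $\beta$ bounded. Since $\cos^2\theta/\Sigma\le1/f$ and $M\le1/4y^2$, this gives (3.4) after rescaling $\beta$.

The phases in (3.3) are $\pm\kappa\xi-\omega t$, with derivative $\pm\gamma\xi/v-t$. Outside the cone this derivative has size at least a fixed multiple of $\xi+|t|$, and we integrate by parts repeatedly. For a bound state, $\beta=O(e^{-\nu\xi})$. $\square$

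The measure multiplying $\beta^2$ in (3.4) has bounded mass on each unit interval of $\xi$. So a wave of frequency $\omega$ falls forever, along $\xi=vt/\gamma$.

**TYPICAL MICROSTATES**

Put $\lambda=\log(1/\epsilon)$. We write $\lesssim$ for an inequality up to a factor $C\lambda^C$. We call a quantity *negligible* if it is $O(\lambda^{-n})$ for every $n$. From now on, unlabelled objects belong to the SS.

A family of black and white droplets, with smooth boundaries of total length $P_\epsilon$, has *grain* $\epsilon$ if

$$\int|u_\epsilon-u|^2d^2x\lesssim\frac\epsilon y\quad(\epsilon\le y\le1),\qquad P_\epsilon\lesssim\frac1\epsilon.\tag{3.5}$$

The first condition says that the droplet looks like the SS above the scale $\epsilon$. The second says that it has little structure below that scale. No symmetry is assumed.

The Fourier transforms of the kernels of $u$ and $yV$ have moduli $s\mathsf K_1(s)$ and $s\mathsf K_0(s)$, where $s$ is $y$ times the wave number and $\mathsf K_0,\mathsf K_1$ are Bessel functions. Since $\mathsf K_0<\mathsf K_1$ and $(s\mathsf K_1)'<0$, the norms in $L^2(d^2x)$ satisfy

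$$\|\delta\|_2\le2\|u_\epsilon-u\|_2,\qquad\|u_\epsilon-u\|_2\ \text{decreases with }y.\tag{3.6}$$

Now divide the unit disc into $J=1/\epsilon$ rings of equal area, each containing $b=N(1+Q)/J$ fermion levels, and fill $wJ$ of them. These states are the Young diagrams made of $b\times b$ blocks inside an $N\times QN$ rectangle [3]. Keep those with the SS energy $QN^2/2$, rounded down to a whole number of blocks. For $b=1$ this is the microcanonical form of the ensembles of [6, 9].

**Lemma 5.** *All but a fraction $e^{-c_0\lambda^2}$ of these states satisfy (3.5), with constants, including $c_0>0$, that depend only on $Q$.*

*Proof.* The perimeter is at most $2\pi J$. First fill the rings independently with probability $w$, so that the mean of $u_\epsilon$ is $u$.

Let $u^{(j)}$ be the contribution of ring $j$, of width $d_j$. Its integral is $\pi\epsilon$. Its maximum is at most $Cd_j/y$, because the kernel of $u$ integrates to at most $C/y$ over any circle. Since $\sum d_j=1$,

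$$S\equiv\sum_j\|u^{(j)}\|_2^2\le C\epsilon/y.$$

The mean of $Z=\|u_\epsilon-u\|_2$ is at most $\sqrt S$, and changing ring $j$ changes $Z$ by at most $\|u^{(j)}\|_2$. McDiarmid's inequality [22] gives $\mathrm{Prob}(Z>\mathbb EZ+s)\le e^{-2s^2/S}$. Take $s=\lambda\sqrt{\epsilon/y}$ at the $O(\lambda)$ dyadic heights $y=2^i\epsilon$, and use (3.6) between them. Then (3.5) fails with probability $e^{-c_1\lambda^2}$ for some $c_1>0$.

It remains to impose the constraints. The most likely number of filled rings is $wJ$, so it has probability at least $1/(J+1)$. Given this number, the energy takes at most $J^2$ values. The central value is the most frequent, because Gaussian binomial coefficients are symmetric and unimodal [23]. Conditioning thus costs only a factor $O(J^3)=O(e^{3\lambda})$. $\square$

**LIFETIME OF THE MEAN FIELD**

Define

$$t_\epsilon=\gamma\lambda=\frac{\sqrt Q}{1+Q}\log\frac1\epsilon,\qquad\omega_\tau=\begin{cases}\infty,&0<\tau\le1,\\ \omega_c/\sqrt{1-\tau^{-2}},&\tau>1.\end{cases}$$

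In the continuum, $|\omega|<\omega_\tau$ is equivalent to $\tau v(\omega)<1$.

**Theorem 2.** *Take any family of microstates of grain $\epsilon$, and let $\epsilon\to0$ with $\tau$ fixed.*

*(a) If $\Psi$ is a packet with $\tau v_+<1$, then $\|U_\epsilon(t)\Psi-U(t)\Psi\|$ is negligible, uniformly for $|t|\le\tau t_\epsilon$.*

*(b) For all $\Psi,\Psi'\in\mathcal H$,*

$$\big(U(\tau t_\epsilon)\Psi',\,U_\epsilon(\tau t_\epsilon)\Psi\big)_\epsilon\longrightarrow\big(\Psi',\,\Theta(\omega_\tau-|H|)\,\Psi\big).\tag{3.7}$$

*(c) For any two packets, the two-point functions $G_\epsilon(t)=(\Psi',U_\epsilon(t)\Psi)_\epsilon$ and $G(t)=(\Psi',U(t)\Psi)$ differ by a negligible amount, uniformly for $|t|\le2t_\epsilon$.*

*Proof of (a).* The vectors $H^j\Psi$ are again packets. By (2.8), it suffices to show that $\mathcal D(U(t)\Psi)$ is negligible for $|t|\le\tau t_\epsilon$.

Choose $\eta>0$ with $\tau v_+<1-3\eta$, and put $y_0=\epsilon^{1-\eta}$ and $\rho_0=\epsilon^{1-2\eta}$. We split the integral $\mathcal D^2$ into three regions, using (3.4) together with $y\le\rho$ and $r\le1+\rho$.

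- In $y\ge y_0$, the density in (3.4) is at most $C\min(1,r^{-4})/y(1+y)^2$. Cauchy–Schwarz in $x$, with (3.5) and (3.6), bounds the contribution by $C\int_{y_0}^\infty\|\delta\|_2\,\frac{dy}{y(1+y)^2}\lesssim\epsilon^{\eta/2}$.
- In $y<y_0$, $\rho\ge\rho_0$, we use $\delta\le2$. The contribution is at most $Cy_0^2/\rho_0^2=C\epsilon^{2\eta}$.
- The region $\rho<\rho_0$ lies outside the cone of Lemma 4 and has $\xi\ge(1-2\eta)\lambda$. Its contribution is negligible.

*Proof of (b).* Both sides of (3.7) are uniformly bounded forms, and $H$ has no eigenvalue at $\pm\omega_\tau$. We may therefore take $\Psi$ to be a packet, and $\Psi'$ to be a packet with either $\tau v_+<1$ or $\tau v_->1$. Put $t=\tau t_\epsilon$. The proof of (a) at time zero shows that $\mathcal D$ tends to zero on every packet.

In the first case, (a) replaces $U(t)\Psi'$ by $U_\epsilon(t)\Psi'$. By unitarity the overlap is $(\Psi',\Psi)_\epsilon+o(1)$, which tends to $(\Psi',\Psi)$.

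In the second case, Lemma 4 shows that $\Phi=U(t)\Psi'$ lies in $y\le\rho\le\epsilon^{1+\eta}$ for some $\eta>0$, up to a negligible error. Since $u_{0,\epsilon}$ takes only the values 0 and 1, we have $u_\epsilon(1-u_\epsilon)\le|u_\epsilon-u_{0,\epsilon}|$. A translation by $z$ changes $u_{0,\epsilon}$ by at most $|z|P_\epsilon$ in $L^1$, and the mean of $|z|$ under the kernel of $u$ is $\pi y/2$. Hence

$$\int u_\epsilon(1-u_\epsilon)\,d^2x\le\frac\pi2\,yP_\epsilon .$$

The density in (3.4) is at most $C/y$. So (2.6) gives

$$\|K_\epsilon\Phi\|^2\le C\,\epsilon^{1+\eta}P_\epsilon+o(1)\longrightarrow0.$$

On the other hand, $A\Psi=KH\Psi$ and (2.7) imply $\Psi=H_\epsilon^{-1}H\Psi+o(1)$. Therefore

$$(\Phi,U_\epsilon(t)\Psi)_\epsilon=\langle K_\epsilon\Phi,\,U_\epsilon(t)H\Psi\rangle+o(1)\longrightarrow0 .$$

*Proof of (c).* Write $G_\epsilon(t)=(U_\epsilon(-t/2)\Psi',U_\epsilon(t/2)\Psi)_\epsilon$. Every packet has $v_+<1$, so (a) with $\tau=1$ applies to both vectors. By (2.7) and the same estimate of $\mathcal D$, replacing $A_\epsilon$ by $A$ is also negligible. $\square$

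For $\Psi'=\Psi$ of unit energy, (3.7) says that the overlap equals the fraction of the energy carried by frequencies below $\omega_\tau$. Every frequency in the continuum is lost at the same depth, $\rho=\epsilon^{1+o(1)}$. Below that depth, a finite frequency in the SS is an arbitrarily high frequency in the microstate.

**STRIPES AND THE ECHO**

To show that (c) is optimal, take $\ell=\tilde\ell=k=0$, so that $\omega_c=1/\gamma$. Put $X=x_1/\epsilon$ and $Y=y/\epsilon$. For $r\le1-\epsilon$, let the droplet be black where $0\le X\le w$ modulo 1. Let it be white for $r\ge1$, and round off the stripes in between.

This droplet has grain $\epsilon$. Its perimeter is $O(1/\epsilon)$, and each interior square of side $\epsilon$ has black fraction $w$. The latter gives $\int|u_\epsilon-u|\,d^2x\le C\epsilon/y$.

Let $V_c$ and $M_c$ belong to infinite stripes of unit period in the variables $(X,Y)$. The vector $V_c$ points along the stripes, so it drops out of (2.3) for waves independent of $x_2$. We need two properties of $M_c$.

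First, $Y^2M_c=\gamma^2+O(e^{-Y})$ at large $Y$, by Fourier series. Second, $M_c\le C/d$ for $Y\le1$, where $d$ is the distance to the nearest stripe edge. Indeed, a half plane has $M=0$ and $|V|=1/2d$. Near an edge, the rest of the pattern changes $u$ by $O(Y^2)$ and $V$ by $O(1)$.

Let $\mathcal C$ be the space of periodic functions defined like $\mathcal H$, with squared norm $\int|\nabla E|^2Y^3dXdY$. Let $\vartheta(Y)$ be a smooth step rising from 0 to 1 on $[1,2]$.

**Lemma 6.** *For $\omega>\omega_c$ outside a discrete set, the equation $-\Delta E=\omega^2M_cE$ has a periodic solution*

$$E_\omega=\vartheta(Y)\big(Y^{-1-i\kappa}+\mathcal R\,Y^{-1+i\kappa}\big)+E^1_\omega,\qquad|\mathcal R|=1.\tag{3.8}$$

*Both $\mathcal R$ and $E^1_\omega\in\mathcal C$ are analytic in $\omega$. The integral of $(|\nabla E^1_\omega|^2+|E^1_\omega|^2/Y^2)Y^3$ above the height $Y_0$ is $O(Y_0^{-2})$, locally uniformly in $\omega$.*

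*Proof.* Let $\Pi$ be the average over $X$. Let $\mathcal X$ be the space with norm $\|(1-\Pi)E\|_{\mathcal C}+\|(1+Y)^{-1}\Pi E\|_{\mathcal C}$. Write

$$M_c=\gamma^2Y^{-2}\Theta(Y-1)\Pi+B,\qquad L_\omega=-\Delta-\omega^2\gamma^2Y^{-2}\Theta(Y-1)\Pi.$$

The operator $B:\mathcal X\to\mathcal X^*$ is compact. Its part in $Y>Y_0$ has norm $O(Y_0^{-2})$, because non-zero Fourier modes are controlled by $\partial_XE$. Its part in $d<d_0$ has norm $O(d_0)$, by (2.4) and $d\ge Y$. The remainder is bounded and has bounded support, so Rellich's theorem applies.

On non-zero modes, $L_\omega=-\Delta$ is invertible. On the zero mode, its regular solution $E^0$ equals 1 for $Y\le1$ and

$$E^0=\frac{(1+\nu)Y^{-1+\nu}-(1-\nu)Y^{-1-\nu}}{2\nu}\qquad(Y\ge1).$$

We invert $L_\omega$ with the Green function built from $E^0$ and the solution equal to $Y^{-1-\nu}$ for $Y\ge1$. Their Wronskian is proportional to $1+\nu$. This gives an analytic family $L_\omega^{-1}:\mathcal X^*\to\mathcal X$ on a neighbourhood of $\omega>\omega_c$ where $|\mathrm{Re}\,\nu|<1$.

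For $\mathrm{Im}\,\omega>0$ we have $\mathrm{Re}\,\nu>0$, and $L_\omega^{-1}$ maps into $\mathcal C$. A null vector of $1-\omega^2L_\omega^{-1}B$ would then satisfy $\int|\nabla E|^2Y^3=\omega^2\int M_c|E|^2Y^3$ with $\omega^2$ not real, so it vanishes. By the analytic Fredholm theorem [21], this operator has an analytic inverse off a discrete set.

Apply the inverse to $2\nu E^0/(1+\nu)$ to obtain a solution $E$. Since $\Pi BE$ decays exponentially, $\Pi E$ has the form (3.8) with an exponentially small remainder. Since $E_\perp=(1-\Pi)E$ lies in $\mathcal C$, we have $\int_{Y>Y_0}|E_\perp|^2Y=O(Y_0^{-2})$. Multiplying the equation by $\bar E_\perp$ times a squared cutoff gives the same bound for the gradient.

Finally, the equation is real and $E$ has finite energy near $Y=0$. Hence the flux $\mathrm{Im}\int Y^3\bar E\,\partial_YE\,dX$ vanishes, which gives $|\mathcal R|=1$. $\square$

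**Theorem 3.** *Let $\Psi'=\Psi$ be a packet (3.3) with $\mathcal Y=1$, whose frequencies are positive and avoid that discrete set. Suppose that $v_\pm$ are within one percent of $v_0$, and put $t_0=t_\epsilon/v_0$. Write $G(t)=\int p(\omega)e^{-i\omega t}d\omega$. For the striped microstate and $|t-2t_0|\le t_0/10$,*

$$G_\epsilon(t)=\int p(\omega)\,\frac{2\,\mathcal R\,c/\bar c}{2+i\kappa}\,e^{2i\kappa\lambda-i\omega t}\,d\omega+O(\lambda^{-3/2}).\tag{3.9}$$

*Consequently,*

$$\int_{|t-2t_0|\le t_0/10}|G_\epsilon-G|^2dt\longrightarrow2\pi\int\frac{4\,p(\omega)^2}{4+\kappa^2}\,d\omega.\tag{3.10}$$

*Proof.* We use a two-scale trial wave, as in homogenization theory [24]. Let $\sigma=\sqrt{1-r^2}$. Let $\zeta$ be the product of two smooth cutoffs. One rises from 0 to 1 on $\lambda^{-2}\le\sigma\le2\lambda^{-2}$, and the other falls from 1 to 0 on $\frac12\epsilon^{1/4}\le y\le\epsilon^{1/4}$. For $t_0/2\le s\le1.6\,t_0$, define

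$$\tilde\psi(s)=\zeta\int g\,c\,(\sigma/\epsilon)^{1+i\kappa}E_\omega(X,Y)\,e^{-i\omega s}d\omega,\qquad\tilde\Psi=\big(\tilde\psi,\ i\sqrt{M_\epsilon}\,\partial_s\tilde\psi\big).$$

*Location of the trial wave.* The three terms of (3.8) give a falling wave, a rising wave and a wave at the bottom. The first two are supported in $y\ge\epsilon$. Their phases are stationary at

$$\log\frac1y=\frac{vs}\gamma\qquad\text{and}\qquad\log\frac1y=2\lambda-\frac{vs}\gamma,$$

respectively. The phase of the third is stationary only when $s=t_\epsilon/v$. Derivatives of $\sigma^{i\kappa}$ in $\omega$ cost only powers of $\log\lambda$.

Integration by parts and the tail bound of Lemma 6 show that $\tilde\Psi$ is negligible for $y\ge\epsilon^{1/3}$. At $s=t_0/2$ only the falling wave survives, and for $s\ge1.4\,t_0$ only the rising wave survives. In both cases the surviving wave lies in $\epsilon^{2/3}\le y\le\epsilon^{1/3}$, up to negligible errors.

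*Residual.* By (2.4), $\|\mathcal E\|$ is at most the $L^2(d\mu)$ norm of $y$ times the left side of (2.3). Terms that differentiate the cutoff in $y$ are negligible, by the previous step.

On the support of $\zeta$, the droplet agrees with the infinite stripes out to a distance of order $\lambda^{-4}$. Hence

$$|V_\epsilon-\epsilon^{-1}V_c|\lesssim1,\qquad|M_\epsilon-\epsilon^{-2}M_c|\lesssim1/y.$$

The first two $x$-derivatives of $\zeta\sigma^{1+i\kappa}$ are also $\lesssim1$. So every remaining term is $\lesssim|\nabla\hat E|+|\hat E|/y$ under the $\omega$ integral, where $\hat E=E_\omega/\epsilon$. This function has squared norm $O(\lambda)$ on the support of $\zeta$, where $y\le\epsilon^{1/4}$. Thus $\mathcal E$ is negligible, and so is $\dot{\mathcal E}$ by the same argument.

*Matching.* On the support of $\zeta$ we have $\rho=(y/\sigma)(1+O(y^2/\sigma^4))$. In the range $\epsilon^{2/3}\le y\le\epsilon^{1/3}$, both $y^2M_\epsilon$ and $y^2M$ equal $\gamma^2$ up to a power of $\epsilon$. The falling wave therefore agrees with the term $c\rho^{-1-i\kappa}$ of (3.2), apart from the cutoff.

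The cutoff removes an annulus of area $O(\lambda^{-4})$ over a range $O(\lambda)$ of depths. By (3.4), this carries energy $O(\lambda^{-3})$. Theorem 2(a) and Lemma 3 now give

$$U_\epsilon(s)\Psi=\tilde\Psi(s)+O(\lambda^{-3/2}).$$

*Overlap.* Write $G_\epsilon(t)=(U_\epsilon(-t_0/2)\Psi,U_\epsilon(s)\Psi)_\epsilon$ with $s=t-t_0/2$. Apply Theorem 2(a) to the first vector. Up to errors $O(\lambda^{-3/2})$, both vectors are then rising waves $\zeta\int\alpha\,y^{-1+i\kappa}d\omega$, with amplitudes

$$\alpha'=g\,\bar c\,\sigma^{1-i\kappa}e^{i\omega t_0/2},\qquad\alpha=g\,c\,\mathcal R\,\sigma^{1+i\kappa}e^{2i\kappa\lambda-i\omega s}.$$

Their $x$-derivatives are suppressed by a power of $\epsilon$, and setting $\zeta=1$ in their product costs $O(\lambda^{-4})$. Plancherel's theorem in $\log y$, with $1+\kappa^2=\gamma^2\omega^2$, gives this product as

$$4\pi\gamma\int d\omega\,v\,\omega^2\int_{r<1}d^2x\ \bar\alpha'\alpha .$$

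The same formula, applied to the SS in the far past, gives $p(\omega)$, with $|g|^2|c|^2\sigma^2$ in place of $\bar\alpha'\alpha$. Since

$$\frac{\int\sigma^{2+2i\kappa}d^2x}{\int\sigma^2d^2x}=\frac2{2+i\kappa},$$

we obtain (3.9).

In the time window, $G$ is negligible. The integral in (3.9) is concentrated at $t=2t_\epsilon/v$, inside the window, and the error contributes $O(\lambda^{-1})$ to the norm in $L^2(dt)$. Plancherel's theorem in $t$ gives (3.10). $\square$

The direct signal has $\int|G|^2dt=2\pi\int p^2d\omega$, so the echo carries the fraction $4/(4+\kappa^2)$ of its power at each frequency. Since $v\to1$ at high frequency, Theorem 2(c) is false on $|t|\le(2+\eta)t_\epsilon$ for every $\eta>0$.

In summary, all microstates of a given grain leave the mean field in the same way, and $2t_\epsilon$ is the longest time for which all their two-point functions follow it.

## 4. Discussion

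We have extended the mean-field picture of [5] from the static density to the propagation of the dilaton. The SS absorbs every wave above the threshold $\omega_c$, and its microstates imitate this absorption for a time logarithmic in their grain. The law (3.7) depends on the microstate only through $\epsilon$.

It also supplies a definition of the stretched horizon: the depth at which the SS wave stops describing the wave in the microstate. This depth is $\rho=\epsilon^{1+o(1)}$, for every frequency in the continuum and every harmonic.

The theorems are exact statements about equation (2.3). That equation describes string theory when the curvature is small, which requires at least $\epsilon\gg\alpha'/L^2$ and $\epsilon\gg N^{-1/2}$, with $L$ the AdS radius. These conditions can be met by taking $N$ and the 't Hooft coupling large before sending $\epsilon$ to zero.

If one extrapolates to the Planck cell, $\epsilon\sim N^{-1/2}$, the echo time becomes $\frac{\sqrt Q}{1+Q}\log N$. The stretched horizon then sits at $\rho\sim N^{-1/2}$, where its area has the order of the entropy [7, 9]. We have not proved this extrapolation.

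Several questions remain open. We have treated a linear bulk field, without backreaction. The sharp law was derived for the SS, while for other grey droplets we have only Theorem 1. Finally, typical states obey Theorem 2, but we computed the echo only for stripes. A disordered pattern may scatter part of the wave into short wavelengths, and it would be interesting to know how much of it comes back.
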